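\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}
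\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Global vector fields on weak Fano and polarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth weak Fano variety of dimension $n$ and degree $d$ has a smooth automorphism scheme in every characteristic $p>(8n)^{6n^2}d$. The same bound holds for every normal projective variety with an ample line bundle $L$ of degree $d$ such that a multiple of $L-K_X$ is effective, and there the linear dependence on $d$ is optimal. For smooth Fano varieties we deduce an explicit bound that depends only on $n$. Conversely, we construct smooth weak Fano varieties with non-reduced automorphism schemes in characteristics $p\geq d/n^{2n}$ that grow doubly exponentially with $n$.
\end{abstract}

\maketitle

\section{Introduction}

A weak Fano variety over an algebraically closed field $k$ is a normal projective variety $X$ such that $-K_X$ is $\bbQ$-Cartier, nef and big. Its degree is $(-K_X)^n$, where $n=\dim X$. The smooth weak Fano varieties of dimension $2$ are the weak del Pezzo surfaces.

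The automorphisms of a projective variety $X$ form a group scheme $\Aut_X$ with Lie algebra $H^0(X,T_X)$ \cite{MO}. We write $\Aut_{X,L}$ for the stabilizer of the class of a line bundle $L$. In characteristic $0$, these group schemes are smooth by Cartier's theorem. In characteristic $p>0$, there can be vector fields that are not tangent to any family of automorphisms with reduced base. One would like to know how large $p$ has to be, in terms of the numerical invariants of $X$, to rule this out.

Martin and Stadlmayr \cite{MS1} answered this for weak del Pezzo surfaces. They classified those with global vector fields and found that non-reduced automorphism schemes occur exactly for $p=2,3$. Singular del Pezzo surfaces, rational elliptic surfaces and prime Fano threefolds of genus $12$ have since been studied by classification as well \cite{MS2,Sta,IKTT}. Tziolas raised the question for canonically polarized surfaces and obtained partial answers \cite{Tzi1,Tzi2}. In a family that is bounded over $\bbZ$, stabilizers are smooth for all large $p$ (see \cite{MST} for general results of this type). That argument needs a boundedness theorem, such as the one for threefolds in \cite{Jia}, and it does not reveal the size of the exceptional primes.

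In this paper, we treat all dimensions at once, using neither classification nor resolution of singularities. A divisor is \emph{$\bbQ$-effective} if a positive multiple of it is linearly equivalent to an effective divisor. We set
$$c_n:=(8n)^{6n^2}.$$

\begin{MainTheorem}
Let $X$ be a normal projective variety of dimension $n\geq 1$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $L$ is an ample Cartier divisor such that $L-K_X$ is $\bbQ$-effective, and $p>c_nL^n$, then $\Aut_{X,L}$ is smooth.
\item If $X$ is a weak Fano variety with terminal singularities, $L=-rK_X$ is Cartier for some $r\geq1$, and $p>c_nL^n$, then $\Aut_X$ is smooth.
\end{enumerate}
In the other direction:
\begin{enumerate}
\item[(3)] For every sufficiently large $n$, there are a prime $p$ and a smooth weak Fano variety of dimension $n$ and degree $d$ in characteristic $p$ with non-reduced automorphism scheme, such that
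$$p\geq d/n^{2n}\qquad\text{and}\qquad p>2^{2^{n/3-3}}.$$
\end{enumerate}
\end{MainTheorem}

Thus a smooth weak Fano variety of degree $d$ has no more vector fields than expected once $p>c_nd$. In the examples of (3), both $c_n$ and $n^{2n}$ are of size $d^{o(1)}$ as $n\to\infty$. So these examples meet the bound up to a factor $d^{o(1)}$. If $-K_X$ is ample, the degree can be eliminated.

\begin{Corollary}\label{C Fano}
There is an explicit function $P(n)=2^{2^{n+O(\log n)}}$ such that every smooth Fano variety of dimension $n$ in characteristic $p>P(n)$ has a smooth automorphism scheme.
\end{Corollary}

\begin{Remark}
Part (1) makes no assumption on the singularities beyond normality. It applies to Gorenstein Fano varieties, to polarized varieties with trivial canonical class, and to Gorenstein canonically polarized varieties. It is optimal up to the value of $c_n$ in every dimension. Indeed, let $X=E\times\bbP^{n-1}$ for an elliptic curve $E$, and let $L$ have bidegree $(p,1)$. Then $L^n=np$ and $\Aut^0_{X,L}=E[p]^0\times \mathrm{PGL}_n$.

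The constant $c_n$ is far from optimal, and we do not recover the exact primes of \cite{MS1}. We also do not prove a bound independent of the degree for weak Fano varieties.
\end{Remark}

\section{Generalities}

In Sections 2--4, $X$ is a normal projective variety of dimension $n\geq1$ over an algebraically closed field $k$ of characteristic $p>0$, with function field $\cK$. We fix a nef and big Cartier divisor $L$ such that $L-K_X$ is $\bbQ$-effective, and we put $d=L^n$. The letter $q$ always denotes a power of $p$.

\subsection{Degrees of subfields}

A \emph{model} is a normal projective variety with a birational morphism to $X$. We omit pullbacks to models from the notation. For $i,j\geq0$, let
$$R_{i,j}:=H^0(X,iK_X+jL).$$
We call $i+j$ the \emph{level} of this space. For a finite-dimensional $k$-subspace $0\neq\cV\subseteq\cK$, let $\cV^e$ be the span of the products of $e$ elements of $\cV$. Let $M_\cV$ be the base point free divisor, on a suitable model, with $\cO(M_\cV)=\cV\cdot\cO$.

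Let $k\subseteq F\subseteq\cK$ be a subfield. Some model maps to a variety with function field $F$, and we denote the generic fiber by $X_F$. The \emph{degree} of $F$ is the intersection number
$$d(F):=L^{\dim X_F}\cdot X_F,$$
computed over $F$. It is a positive integer and does not depend on the model. We have $d(k)=d$, and $d(F)=[\cK:F]$ if $\cK/F$ is finite.

\begin{Lemma}\label{L degrees}
Let $0\neq s\in R_{i,j}$ with $i+j\leq h$, and let $\cV=R_{i,j}/s\subseteq\cK$.
\begin{enumerate}
\item If $F\subseteq F'\subseteq\cK$ and $F'/F$ is finite, then $d(F)=[F':F]\,d(F')$.
\item If $u$ is transcendental over $F$ and lies in the $F$-span $F\cV^e$, then $d(F(u))\leq eh\,d(F)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because $X_F$ is normal, hence a scheme over $F'$.

For (2), choose $l\geq1$ and a non-zero section $\tau$ of $l(hL-iK_X-jL)$. Multiplication by $s^l\tau$ embeds $\cV^l$ into $H^0(X,lhL)$. Hence $hL-M_\cV$ is $\bbQ$-effective. We may assume that $u$ is a morphism $X_F\to\bbP^1_F$. Its divisor of poles $(u)_\infty$ is at most $eM_\cV$. Since $L$ is nef, we get
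\[d(F(u))=L^{\dim X_F-1}\cdot(u)_\infty\leq eh\,d(F).\qedhere\]
\end{proof}

\subsection{Frobenius expansions}

For a Weil divisor $B$, we regard $H^0(X,K_X+B)$ as a space of rational $n$-forms. Let $x_1,\dots,x_n$ be a separating transcendence basis of $\cK$, and let $\omega=dx_1\wedge\dots\wedge dx_n$. Every rational $n$-form has a unique expansion
\begin{equation}\label{E expansion}
\eta=\sum_{\alpha\in\{0,\dots,q-1\}^n}f_\alpha^q\,x^\alpha\,\omega,\qquad f_\alpha\in\cK.
\end{equation}
We call the forms $\eta_\alpha:=f_\alpha\omega$ the \emph{components} of $\eta$. The map $\mathrm{Tr}\colon\eta\mapsto\eta_{(q-1,\dots,q-1)}$ is the iterated Cartier operator. It is independent of the $x_i$, satisfies $\mathrm{Tr}(f^q\eta)=f\,\mathrm{Tr}(\eta)$, and preserves regularity at smooth points \cite[Section 1.3]{BK}.

\begin{Lemma}\label{L components}
Let $A$ be an effective Weil divisor with $x_i\in H^0(X,A)$ for all $i$.
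\begin{enumerate}
\item If $\eta\in H^0(X,K_X+qB)$, then $\eta_\alpha\in H^0(X,K_X+B+nA)$ for all $\alpha$.
\item If $\eta$ and the $x_i$ are regular at a smooth closed point $y$, then $\eta_\alpha$ is regular at $y$ and $\ord_y\eta_\alpha\geq\frac1q\ord_y\eta-n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\eta_\alpha=\mathrm{Tr}\big(\eta\prod_i x_i^{q-1-\alpha_i}\big)$. The argument of $\mathrm{Tr}$ is a section of $K_X+q(B+nA)$, which gives (1). For (2), compute $\mathrm{Tr}$ in local coordinates at $y$.
\end{proof}

Let $U\subseteq X$ be the dense open set of smooth points $y$ with the following two properties:
\begin{itemize}
\item $L$ is $\bbQ$-linearly equivalent to the sum of an ample $\bbQ$-divisor and an effective $\bbQ$-divisor not containing $y$;
\item some positive multiple of $L-K_X$ has a section not vanishing at $y$.
\end{itemize}
For $y\in U$, the Seshadri constant $\varepsilon(y)=\inf_{C\ni y}(L\cdot C)/\mult_yC$ is positive. Moreover, $L^{\dim Z}\cdot Z\geq1$ for every subvariety $Z$ through $y$.

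If $D$ is any Weil divisor and $0\leq\varepsilon'<\varepsilon(y)$, then $D+lL$ separates jets of order $\lfloor\varepsilon'l\rfloor$ at $y$ for all $l\gg0$. For ample $L$, this follows from Serre vanishing on the blow-up of $y$ (see \cite[Theorem 5.1.17]{Laz} and \cite{MuS}). In general, one replaces a small fraction of $L$ by its decomposition above. The next lemma is the argument of Musta\c{t}\u{a} and Schwede \cite{MuS}.

\begin{Lemma}\label{L jets}
If $y\in U$ and $m\varepsilon(y)>n+1$, then $K_X+mL$ separates $1$-jets at $y$.
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be local coordinates at $y$, and let $g\in\{1,x_1,\dots,x_n\}$. For $q\gg0$, some section $\eta$ of $K_X+qmL$ agrees with $g^q(x_1\cdots x_n)^{q-1}\omega$ modulo $\mathfrak m_y^{(n+1)q+1}$. Then $\mathrm{Tr}(\eta)$ is a section of $K_X+mL$ that agrees with $g\omega$ modulo $\mathfrak m_y^2$.
\end{proof}

\subsection{Vector fields preserving a line bundle}

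Let $\mathfrak g$ be the space of pairs $(\delta,\nabla)$, where $\delta\in H^0(X,T_X)$ and $\nabla$ is a $k$-linear endomorphism of $\cO(L)$ with $\nabla(fs)=\delta(f)s+f\nabla(s)$. It is a finite-dimensional restricted Lie algebra. Its image in $H^0(X,T_X)$ is the Lie algebra of $\Aut_{X,L}$. If $L=-rK_X$, then the Lie derivative shows that this image is all of $H^0(X,T_X)$.

By the Jordan decomposition \cite[Section 2.3]{SF}, $\mathfrak g$ is spanned by \emph{toral} elements ($\nabla^p=\nabla$) and \emph{nilpotent} elements ($\nabla^q=0$ for some $q$). Together with the Lie derivative along $\delta$, the operator $\nabla$ defines a derivation of the ring $\bigoplus R_{i,j}$, which we also call $\nabla$. On each $R_{i,j}$, it is diagonalizable with eigenvalues in $\bbF_p$ in the toral case, and nilpotent in the nilpotent case.

\section{Strategy of proof}

We show that the vector field of every toral element of $\mathfrak g$ comes from an action of $\bbG_m$, and that the vector field of every nilpotent element comes from an action of $\bbG_a$.

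\subsection{The three steps}

Step 1 provides coordinates of bounded level. It holds for every $p$.

\begin{Proposition}\label{P coordinates}
For every $y\in U$, there is an $m\geq1$ with $m+1\leq(45n^3)^n$ such that $K_X+mL$ separates $1$-jets at $y$.
\end{Proposition}

The proof combines the Frobenius expansion with two ideas from complex geometry: Demailly's self-improving estimate \cite{Dem} and the gap argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}. For related bounds on surfaces and threefolds, see \cite{Ros}.

Step 2 finds a ruling of small degree that is tangent to the vector field.

\begin{Proposition}\label{P ruling}
Assume $p>c_nd$. Let $(\delta,\nabla)\in\mathfrak g$ be toral or nilpotent, with $\delta\neq0$. Then $\cK=F(z)$ for a subfield $F$ and an element $z$ transcendental over $F$, such that
\begin{equation}\label{E ruling}
\delta(F)=0,\qquad d(F)<p,\qquad\text{and}\qquad \delta z=cz\ \ (c\in\bbF_p^\times)\quad\text{or}\quad\delta z=1.
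\end{equation}
\end{Proposition}

Given \eqref{E ruling}, let $G=\bbG_m$ act on $F(z)$ by $z\mapsto tz$ in the first case, and let $G=\bbG_a$ act by $z\mapsto z+t$ in the second. This is a birational action on $X$ that is tangent to $\delta$. Step 3 shows that it preserves $L$.

\begin{Proposition}\label{P invariance}
Let $\delta\in H^0(X,T_X)$ and $\cK=F(z)$ satisfy \eqref{E ruling}. For $g\in G(k)$, let $\pi_1,\pi_2\colon\Gamma\to X$ be the projections from the normalized graph of $g$. Then $\pi_1^*L\sim\pi_2^*L$.
\end{Proposition}

\subsection{Deduction of parts (1) and (2)}

It suffices to show that the birational action of $G$ is regular. Indeed, $G$ is reduced and preserves $L$, so $\delta$ is then tangent to the reduced subgroup of $\Aut_{X,L}$. Such vector fields span the Lie algebra of $\Aut_{X,L}$ in (1), and that of $\Aut_X$ in (2). Hence these group schemes are smooth.

We first show that every $g\in G(k)$ is an automorphism. In (1), Proposition \ref{P invariance} implies that $\pi_1$ and $\pi_2$ contract the same curves. Since $\Gamma\to X\times X$ is finite, they contract none, and both are isomorphisms.

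In (2), write $K_\Gamma\sim_\bbQ\pi_i^*K_X+E_i$. Since $X$ is terminal, $E_i$ is effective and its components are exactly the $\pi_i$-exceptional divisors. Proposition \ref{P invariance} gives $E_1\sim_\bbQ E_2$. So $\pi_{1*}E_2$ is effective and $\bbQ$-linearly trivial, hence zero. The same holds for $\pi_{2*}E_1$. Thus $g$ is an isomorphism in codimension $1$, and $G(k)$ acts on $\Cl(X)$.

Now pull back an ample divisor $A$ along the rational action map $G\times X\dashrightarrow X$. For general $g$, the result restricts to $g^*A$ on $\{g\}\times X$. As $\Cl(G\times X)=\Cl(X)$, the class of $g^*A$ is constant for $g$ in a dense open subset of $G$. Every element of $G(k)$ is a quotient of two elements of this subset, so it fixes the class of $A$. An isomorphism in codimension $1$ that fixes an ample class is an automorphism.

Finally, in both cases, let $\mathcal G\subseteq G\times X\times X$ be the closure of the graph of the action. For $g$ in a dense open subset $G'\subseteq G$, the fiber of $\mathcal G$ is set-theoretically the graph of the automorphism $g$. By Zariski's Main Theorem, $\mathcal G\to G\times X$ is an isomorphism over $G'\times X$. Translating by $G(k)$, we see that the action is regular everywhere. \qed

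\section{Proof of Main Theorem: Smoothness}

\subsection{Step 1: Coordinates of bounded level}

\begin{proof}[Proof of Proposition \ref{P coordinates}]
Choose the divisor $L$ so that it does not contain $y$. Let $m$ be the least integer with $m\varepsilon(y)>n+1$. By Lemma \ref{L jets}, we only have to bound $m$. We may assume $m\geq2$, so that $\varepsilon(y)\leq2(n+1)/m$.

Choose $\theta_0,\dots,\theta_n\in H^0(X,K_X+mL)$ such that $\theta_0(y)\neq0$ and the $x_i=\theta_i/\theta_0$ are local coordinates at $y$. Let $A\sim K_X+mL$ be the zero divisor of $\theta_0$. Put
$$b=3n^2m,\qquad B=bL.$$
The Seshadri constant of $B$ at $y$ is at most $12n^3$.

For $t>0$, let $\Bs(t)$ be the common zero set of all $\sigma\in H^0(X,lB)$, $l\geq1$, with $\ord_y\sigma\geq lt$. These sets increase with $t$, and they contain a curve through $y$ if $t>12n^3$. Define
$$t_0=13n^3,\qquad t_{i+1}=(1+\tfrac1n)t_i+n+1.$$
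Then $t_n\leq(1+\frac1n)^n(t_0+n(n+1))\leq45n^3$. The $n+1$ numbers $\dim_y\Bs(t_i)$, $0\leq i\leq n$, lie in $\{1,\dots,n\}$. So for some $i<n$, the sets $\Bs(t_i)$ and $\Bs(t_{i+1})$ have a common irreducible component $Z\ni y$ of positive dimension.

Put $t=t_{i+1}-1$. We will show that $b\leq t^n$, which proves the proposition. This is clear if $B^n\leq t^n$, so assume $B^n>t^n$. For $q\gg0$, the space
$$W_q=\{\sigma\in H^0(X,qB)\mid\ord_y\sigma\geq qt\}$$
is then non-zero.

\smallskip
\emph{Every $\sigma\in W_q$ vanishes to order at least $q$ along $Z$.}
Choose $\theta\in H^0(X,K_X+qL)$ with $\theta(y)\neq0$, and expand $\eta=\sigma\theta$ as in \eqref{E expansion}. By Lemma \ref{L components}, each $\eta_\alpha$ is a section of $N=K_X+(b+1)L+nA$ with
$$\ord_y\eta_\alpha\geq t-n=(1+\tfrac1n)t_i.$$
Let $b'=b+nm+n+2$. Then $b'\leq(1+\frac1n)b$ and $b'L-N\sim(n+1)(L-K_X)$. Choose a multiple $l$ of $b$ and a section $\tau$ of $l(b'L-N)$ with $\tau(y)\neq0$. The section $\eta_\alpha^l\tau$ of $(lb'/b)B$ has order at least $(lb'/b)t_i$ at $y$, so it vanishes on $Z$. Hence all $f_\alpha$ lie in the ideal $I_Z\subseteq\cO_{X,y}$, and \eqref{E expansion} gives $\sigma\in I_Z^q$. In particular, $Z\neq X$.

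\smallskip
\emph{For $q\gg0$, $Z$ is a component of the base locus of $W_q$.}
The set $\Bs(t_{i+1})$ is cut out by finitely many of its defining sections. Multiply suitable powers of them by sections of bounded multiples of $B$ that do not vanish at $y$. Since $t_{i+1}>t$, this produces elements of $W_q$ that cut out $\Bs(t_{i+1})$ near $y$.

\smallskip
Let $M$ be the moving part of $W_q$ on a model. On the blow-up of $y$, with exceptional divisor $E$, the divisor $B-tE$ has volume at least $B^n-t^n$. Fujita's approximation theorem, which holds in characteristic $p$ by \cite{Tak}, says that the volume of a big divisor is the limit of its normalized moving self-intersection numbers. Therefore
$$M^n\geq q^n(B^n-t^n)-o(q^n).$$

Let $c$ be the codimension of $Z$, so that $1\leq c\leq n-1$. Intersect $c$ general members of $W_q$ one after another, and at each stage discard the components that lie in the base locus. What remains is the image of the cycle $M^c$. All discarded components have non-negative $B$-degree. At the generic point of $Z$, which is a smooth point of $X$, nothing is discarded before the last stage. There, $Z$ occurs with multiplicity at least $q^c$. Hence
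$$(qB)^n\geq M^c\cdot(qB)^{n-c}+q^c\,(qB)^{n-c}\cdot Z\geq M^n+q^n\,B^{n-c}\cdot Z.$$
The second inequality holds because $M$ and $B$ are nef and $qB-M$ is effective. Letting $q\to\infty$, we obtain $b\leq B^{n-c}\cdot Z\leq t^n$.
\end{proof}

Put $h_0:=3n(45n^3)^n$.

\begin{Corollary}\label{C birational}
There is a space $H=R_{i,j}$ of level at most $h_0$ with the following properties.
\begin{enumerate}
\item The ratios of elements of $H$ generate $\cK$.
\item Let $M$ be the moving part of $H$. If $\trdeg(\cK/F)=1$, then $d(F)\leq(n+1)\,M\cdot X_F$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Fix $y\in U$, take $m$ from Proposition \ref{P coordinates}, and choose $x_i$ and $A$ as in its proof. The space $H=H^0(X,K_X+L+(n+1)A)$ has level $(n+1)(m+1)+2\leq h_0$.

Let $\eta,\eta'\in H^0(X,K_X+qL)$ be non-zero. Their components lie in $H^0(X,K_X+L+nA)$. Let $s$ be a non-zero element of this space, and put $\cV=H/s$. Then $\cV$ contains $1$, the $x_i$, and all $\eta_\alpha/s$ and $\eta'_\alpha/s$. By \eqref{E expansion},
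$$\frac{\eta}{\eta'}=\frac{\sum(\eta_\alpha/s)^qx^\alpha}{\sum(\eta'_\alpha/s)^qx^\alpha}$$
is a ratio of two elements of $\cV^{(n+1)q}$. Since $L$ is big, every element of $\cK^\times$ has the form $\eta/\eta'$ for $q\gg0$. This proves (1).

By Fujita's vanishing theorem \cite[Theorem 1.4.35, Remark 1.4.36]{Laz}, there is a Cartier divisor $D$ such that $D+lL$ is base point free for all $l\geq0$. Choose $l_0$ and $0\neq\theta\in H^0(X,K_X+l_0L-D)$. Take $\eta=\theta\sigma$ and $\eta'=\theta\sigma'$ for general sections $\sigma,\sigma'$ of $D+(q-l_0)L$. On the curve $X_F$, the function $\eta/\eta'$ has degree $q\,d(F)+O(1)$. By the formula above, this degree is at most $(n+1)q\,M\cdot X_F$. This proves (2).
\end{proof}

\subsection{Step 2: The ruling}

We now prove Proposition \ref{P ruling}. Let $H$ and $M$ be as in Corollary \ref{C birational}.

\subsubsection*{\underline{The nilpotent case}}

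Choose $0\neq s\in H$ with $\nabla s=0$, and put $\cV=H/s$. Then $\delta$ acts nilpotently on $\cV$. Consider the subfields $F\supseteq k$ with
$$\delta(F)=0\qquad\text{and}\qquad d(F)\leq(2h_0)^{\trdeg(F/k)}d.$$
The field $k$ is one of them. Since all subfields of $\cK$ are finitely generated, we can choose a maximal one, $F$. Note that $d(F)\leq(2h_0)^nd<p$. By Lemma \ref{L degrees} and maximality,
\begin{equation}\label{E kernel}
\text{every $u\in F\cV^2$ with $\delta u=0$ lies in $F$.}
\end{equation}

In particular, the $F$-linear operator $\delta$ on $F\cV$ consists of a single Jordan block, say of size $e+1$. We have $e\geq1$, since $\cV$ generates $\cK$ and $\delta\neq0$. Choose $z\in F\cV$ with $\delta z=1$. If $z$ were algebraic over $F$, it would be inseparable, and Lemma \ref{L degrees}(1) would give $d(F)\geq p$. So $z$ is transcendental over $F$.

Suppose that $z^i\in F\cV$ for some $1\leq i<e$. Lemma \ref{L degrees} gives
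$$i\leq d(F(z^i))\leq h_0\,d(F)\leq h_0(2h_0)^{n-1}d,$$
so $i+1<p$. Since $\delta^e z^i=0$, there is a $u\in F\cV$ with $\delta u=z^i$. By \eqref{E kernel}, the element $u-z^{i+1}/(i+1)$ lies in $F$. Hence $z^{i+1}\in F\cV$. By induction, $1,z,\dots,z^e$ is a basis of $F\cV$, and so $\cK=F(z)$.

\subsubsection*{\underline{The toral case}}

For $h\geq h_0$, let $\cS_h\subseteq\cK^\times$ be the set of ratios $s/s'$ of two eigenvectors of $\nabla$ that lie in a common space $R_{i,j}$ of level at most $h$. Each $f\in\cS_h$ has a \emph{weight} $\delta f/f\in\bbF_p$. The set $\cS_{h_0}$ generates $\cK$.

Let $f_i=s_i/s_i'\in\cS_h$ for $1\leq i\leq n$. The form $\dlog f_1\wedge\dots\wedge\dlog f_n$ is killed by the Lie derivative along $\delta$. After multiplication by $\prod s_is_i'$, it becomes a section of level at most $2nh+1$. Hence
\begin{equation}\label{E jacobian}
\text{the ratio of two non-zero forms of this kind lies in $\cS_{5nh}$ and has weight $0$.}
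\end{equation}

Let $r(h)\in\{0,\dots,n\}$ be the transcendence degree of the field generated by the elements of weight $0$ in $\cS_h$. It is non-decreasing in $h$. So there is an $h=(25n^3)^ih_0$, with $0\leq i\leq n$, such that $r:=r(h)=r(25n^3h)$. Fix this $h$ and put $h'=5n^2h$. We have $n(n+1)h'\leq30n^5(1125n^6)^n\leq(8n)^{6n}$, and therefore
\begin{equation}\label{E size}
p>(n(n+1))^n\,h'^{\,n}d.
\end{equation}

Choose algebraically independent elements $x_1,\dots,x_r\in\cS_h$ of weight $0$, and complete them to a transcendence basis $x_1,\dots,x_n\in\cS_h$. By Lemma \ref{L degrees},
$$[\cK:k(x_1,\dots,x_n)]\leq h^nd<p,$$
so the basis is separating. Let $F_0$ be the algebraic closure of $k(x_1,\dots,x_r)$ in $\cK$. Then $\cK/F_0$ is a regular extension and $\delta(F_0)=0$. In particular, $j:=n-r\geq1$. Let $Y$ be the normalization of $\Spec k[x_1^{\pm1},\dots,x_n^{\pm1}]$ in $\cK$. Let $T$ be its generic fiber over $k(x_1,\dots,x_r)$. It comes with a finite morphism $T\to\bbG^j_{m,F_0}$ of degree less than $p$.

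\smallskip
\emph{(a) Every $f\in\cS_{h'}$ is a unit on $T$.}
Write $\dlog f=\sum a_i\dlog x_i$. By Cramer's rule and \eqref{E jacobian}, each non-zero $a_i$ is an element of weight $0$ in $\cS_{25n^3h}$. By the choice of $h$, it lies in $F_0$.

Let $v$ be the valuation of a prime divisor of $T$. Then $\dlog f$ is regular along $v$, so $p$ divides $v(f)$. On the other hand, $v$ is trivial on the field $F'$ generated by some $n-1$ of the $x_i$. So $v$ is a closed point of the curve $X_{F'}$. If $v(f)\neq0$, then Lemma \ref{L degrees} gives
$$|v(f)|\leq[\cK:F'(f)]\leq h'^{\,n}d<p.$$
Thus $v(f)=0$.

\smallskip
\emph{(b) The morphism $T\to\bbG^j_{m,F_0}$ is \'etale.}
Let $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_n$. By purity of the branch locus, it suffices to show that $\Omega$ vanishes along no prime divisor of $T$. Suppose that it vanishes along $v$.

Write $x_i=s_i/s_i'$, and let $A$ be the zero divisor of the eigenvector $\prod s_is_i'$. Every prime divisor of $X\setminus A$ has a center on the affine variety $Y$. Choose an $n$-form that is regular in codimension $1$ on $Y$ and has order $0$ along $v$. Its finitely many poles on $X\setminus A$ have centers of codimension at least $2$ on $Y$. Multiply it by a high power of a regular function on $Y$ that vanishes on these centers but not along $v$. We obtain a form $\eta$ that has order $0$ along $v$ and no poles on $X\setminus A$.

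For $q\gg0$, we have $\eta\in H^0(X,K_X+qA)$. So its components lie in $H^0(X,K_X+(n+1)A)$, and this space also contains $\Omega$. Since $v(\eta/\Omega)<0$ and $v(x_i)=0$, the expansion \eqref{E expansion} shows that $v(\eta_\alpha/\Omega)<0$ for some $\alpha$. Multiplication by $(\prod s_is_i')^{n+1}$ identifies $H^0(X,K_X+(n+1)A)$ with a space of level at most $2n(n+1)h+1\leq h'$, and it turns $\Omega$ into an eigenvector. Decomposing $\eta_\alpha$ into eigenvectors, we see that $\eta_\alpha/\Omega$ is a sum of elements of $\cS_{h'}$. This contradicts (a).

\smallskip
\emph{(c) Torus coordinates.}
Over $\bar F_0$, the cover in (b) is connected and has degree less than $p$. So its Galois closure has degree prime to $p$. Every such cover of a torus is dominated by a power map \cite[Expos\'e XIII]{SGA}. Hence $T_{\bar F_0}$ is a torus, and its units are constant multiples of characters. The characters that occur in elements of $\cS_h$ generate the character lattice, since $\cS_h$ generates $\cK$.

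Choose Laurent monomials $z_1,\dots,z_j$ in elements of $\cS_h$ whose characters form a basis. Every $f\in\cS_{h'}$ then has the form $az^{e(f)}$ with $a\in F_0^\times$ and $e(f)\in\bbZ^j$. Consequently,
$$\cK=F_0(z_1,\dots,z_j),\qquad\delta z_i=w_iz_i,\qquad 0\neq w=(w_i)\in\bbF_p^j.$$

\smallskip
\emph{(d) A short one-parameter subgroup.}
If $f_1,\dots,f_j\in\cS_{h'}$ have linearly independent exponents, then Lemma \ref{L degrees} gives
$$\Delta:=|\det(e(f_1),\dots,e(f_j))|=[\cK:F_0(f_1,\dots,f_j)]\leq h'^{\,n}d.$$
Choose the $f_i$ so that $\Delta$ is maximal. By Cramer's rule, each $e(f)$ with $f\in\cS_{h'}$ is a linear combination of the $e(f_i)$ with coefficients in $[-1,1]$.

The vectors $\lambda\in\bbZ^j$ whose reduction lies in $\bbF_pw$ form a lattice of index $p^{j-1}$. By Minkowski's theorem, it contains a vector $\lambda\neq0$ such that, for all $i$,
$$|\langle\lambda,e(f_i)\rangle|\leq\rho:=p\,(\Delta/p)^{1/j}<\frac{p}{n(n+1)}.$$
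The last inequality is \eqref{E size}. In particular, $\lambda\notin p\bbZ^j$, so we may assume that $\lambda$ is primitive. After a change of basis, we have $\lambda=(1,0,\dots,0)$ and $w=(c,0,\dots,0)$.

Put $z=z_1$ and $F=F_0(z_2,\dots,z_j)$. Then $\delta(F)=0$ and $\delta z=cz$. The ratio of any two eigenvectors in $H$ has the form $az^e$ with $a\in F$ and $|e|\leq n\rho$. Hence $M\cdot X_F\leq n\rho$. Corollary \ref{C birational} now gives $d(F)\leq n(n+1)\rho<p$. \qed

\subsection{Step 3: Invariance of the polarization}

The idea is that the components of a degenerate orbit have degree less than $p$. Those of positive degree therefore map separably to $X$, and on them the regularity of $\delta$ forces the regularity of $G$.

\begin{proof}[Proof of Proposition \ref{P invariance}]
Let $\iota_1\colon\bbP^1_F\to X$ be the morphism given by $\cK=F(z)$, and let $\iota_2=\iota_1\circ g$. After changing $L$ by a principal divisor, we may assume that $\iota_1^*L=d(F)\cdot\infty$. We claim that the divisor $\pi_1^*L-\pi_2^*L$ is zero.

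Let $v$ be the valuation of a prime divisor of $\Gamma$. If $v$ is trivial on $F$, then it is a closed point of $\bbP^1_F$. The coefficient at $v$ is then zero, because $g$ fixes $\infty$.

Otherwise, extend $v$ to $\bar F(z)$, and apply stable reduction \cite{AO} to the map $(\iota_1,\iota_2)$. We obtain a finite extension $F'/F$ and a semistable model $\cC$ of $\bbP^1_{F'}$ over the discrete valuation ring of $v|_{F'}$, such that both $\iota_i$ extend to morphisms $\cC\to X$. Enlarging $F'$, we may assume that the special fiber is a tree of projective lines over the residue field $\kappa$. Since $v$ has a center on $\cC$, it suffices to show that the vertical Cartier divisor
$$\Theta=\iota_1^*L-\iota_2^*L$$
on $\cC$ is zero.

Let $E$ be a component of the special fiber. Its valuation $v_E$ is the Gauss valuation for a coordinate $\zeta=(z-a)/b$ with $a,b\in F'$, and $\zeta$ reduces to a coordinate on $E$. Suppose that $\iota_1^*L$ has positive degree on $E$. As $L$ is nef, this degree is at most $d(F)<p$. So $\iota_1\colon E\to X_\kappa$ does not factor through the relative Frobenius of $E$. Hence there is a function $f$, regular at the image in $X$ of the generic point of $E$, whose restriction to $E$ has non-zero derivative. This means that $v_E(\partial f/\partial\zeta)=0$.

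Since $\delta$ is a global vector field, $\delta f$ is regular at the same point, so $v_E(\delta f)\geq0$. Extend $\delta$ to $F'(z)$ by $F'$-linearity. From $\delta f=(\partial f/\partial\zeta)\,\delta\zeta$, we conclude that $v_E(\delta\zeta)\geq0$. If $t\in k$ is the parameter of $g$, then
\begin{align*}
\delta\zeta&=c(\zeta+a/b), & g^*\zeta&=t\zeta+(t-1)a/b &&\text{for }G=\bbG_m,\\
\delta\zeta&=1/b, & g^*\zeta&=\zeta+t/b &&\text{for }G=\bbG_a.
\end{align*}
Thus $a/b$, respectively $1/b$, is integral, and $g$ preserves $v_E$. It follows that $\Theta$ has coefficient $0$ along $E$. It also follows that $\iota_1|_E$ and $\iota_2|_E$ differ by an automorphism of $E$, so $\Theta$ has degree $0$ on $E$.

Since $g$ commutes with $\delta$, the same argument applies if $\iota_2^*L$ has positive degree on $E$. On the remaining components, both $\iota_i^*L$ have degree $0$. So $\cO(\Theta)$ is trivial on the special fiber, which has genus $0$, and hence it is trivial on $\cC$. As $\Theta$ is vertical, it is the divisor of an element of $F'$, that is, a multiple of the special fiber. Since $d(F)>0$, at least one component has positive degree, and there the coefficient of $\Theta$ is $0$. Thus $\Theta=0$.
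\end{proof}

This completes the proof of parts (1) and (2) of the Main Theorem.

\subsection{Smooth Fano varieties}

\begin{proof}[Proof of Corollary \ref{C Fano}]
Let $X$ be a smooth Fano variety and $L=-K_X$, so that $U=X$. We have to bound $d$. In every characteristic, any two points of $X$ are joined by a chain of rational curves of total degree at most $N:=(2^n-1)(n+1)$; see \cite{KMM} and \cite[Theorem V.2.13]{Kol}. We propagate multiplicities along such a chain, in the spirit of Nadel \cite{Nad}.

Put $\gamma=n(45n^3)^nN+n$. Fix $0\neq\sigma\in H^0(X,lL)$, and write $\mu(y)=\frac1l\ord_y\sigma$. Let $C$ be an integral curve with $L\cdot C\leq N$, and let $y\in C$ satisfy $\mu(y)\geq2\gamma$. We claim that $\mu\geq\mu(y)/\gamma$ at every point of $C$.

By Proposition \ref{P coordinates}, there are coordinates $x_i\in H^0(X,A)$ at $y$, where $y\notin A\sim(m-1)L$ and $m<(45n^3)^n$. Let $a=\lceil q\gamma/\ord_y\sigma\rceil$, so that $al\leq q/2+l$. For $q\gg0$, choose a section $\theta$ of $K_X+(q-al)L$ with $\theta(y)\neq0$. By Lemma \ref{L components}, the components of $\sigma^a\theta$ are sections of $n(m-1)L$ of order at least $\gamma-n>n(m-1)N$ at $y$. So they vanish on $C$, and $\sigma^a$ has order at least $q$ along $C$. Letting $q\to\infty$ proves the claim.

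Now join any point $y$ to a point at which $\sigma$ does not vanish. The chain has at most $N$ components, so the claim gives $\mu(y)<2\gamma^N$. This holds for all $\sigma$, and a dimension count yields $d\leq(2\gamma^N)^n$. We can therefore take $P(n)=c_n(2\gamma^N)^n$.
\end{proof}

\section{Proof of Main Theorem: Examples}

We prove part (3). The variety $X$ will be the universal divisor of a linear system whose stabilizer has a factor $\mu_p$.

\subsection{A toric weak Fano variety}

Let $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$ be Sylvester's sequence. It satisfies $s_\ell>2^{2^{\ell-2}}$. For large $\ell$, put
$$D=s_1\cdots s_\ell=s_\ell(s_\ell-1),\qquad\bbP=\bbP(1,D/s_1,\dots,D/s_\ell).$$
The weights add up to $D$. So $-K_\bbP=\cO(D)$ is Cartier and has degree $D$. Setting the coordinate of weight $1$ equal to $1$, we identify $H^0(\bbP,-K_\bbP)$ with the span of the monomials $x_1^{e_1}\cdots x_\ell^{e_\ell}$ with $\sum e_i/s_i\leq1$.

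By Singh \cite[Section 4]{Sin}, the simplex spanned by the rays of $\bbP$ has a regular, unimodular, star-shaped triangulation. Over any field, this gives a projective crepant toric resolution $B\to\bbP$. Since $\bbP$ is the anticanonical model of $B$, every automorphism of $B$ descends to $\bbP$.

\subsection{The linear system}

Let $I=\{i_0,\dots,\ell\}$ be the set of indices $i\leq\ell$ with $s_i\geq4\ell$. For $i\in I$, put $b_i=\lfloor s_i/2\ell\rfloor\geq2$. The product $Q=\prod_{i\in I}b_i$ is at least $D/(4\ell)^\ell$. Choose a prime $p$ with $Q/2<p<Q$. Since $\ell$ is large, we have $p>s_\ell$. From now on, $k$ has characteristic $p$. Write
$$p=\sum_{i\in I}a_i\,b_{i_0}\cdots b_{i-1},\qquad0\leq a_i<b_i.$$
Let $V_0\subseteq H^0(B,-K_B)$ be spanned by
$$1,\qquad x_i^{s_i}\ \ (1\leq i\leq\ell),\qquad x_{i+1}-x_i^{b_i}\ \ (i_0\leq i<\ell),\qquad x_\ell^2\Big(\prod_{i\in I}x_i^{a_i}-1\Big).$$
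The system $V_0$ is base point free and has dimension $e=\ell+1+|I|$. The monomials in this list are pairwise distinct. So the stabilizer of $V_0$ in the torus $\bbG_m^\ell$ is given by the equations
$$t_{i+1}=t_i^{b_i}\quad(i_0\leq i<\ell),\qquad t_{i_0}^p=1.$$
It is $T'\times\mu_p$, where $T'$ is the subtorus on which $t_i=1$ for all $i\in I$.

\begin{Lemma}\label{L stabilizer}
Every $g\in\Aut_B(k)$ that preserves $V_0$ lies in $T'(k)$.
\end{Lemma}

\begin{proof}
The map $g$ is induced by a graded automorphism of the coordinate ring of $\bbP$. The weights $D/s_i$ are strictly decreasing and greater than $1$. Hence $g^*x_i=t_ix_i+g_i$, where $g_i\in k[x_{i+1},\dots,x_\ell]$. The coefficient of $x_i^{s_i-1}$ in $g^*x_i^{s_i}$ is $s_it_i^{s_i-1}g_i$. No monomial occurring in $V_0$ has degree $s_i-1$ in $x_i$, and $p\nmid s_i$. Thus $g_i=0$ for all $i$, and $g$ is a $k$-point of $T'\times\mu_p$.
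\end{proof}

\subsection{The universal divisor}

Let $B'=\bbP_B(\cO\oplus\cO(-K_B))$, with tautological class $\xi$. Then
$$-K_{B'}=2\xi,\qquad\xi^{\ell+1}=D,\qquad H^0(B',\xi)=k\oplus H^0(B,-K_B).$$
The second summand consists of the sections that vanish on the negative section $B_0\subseteq B'$. The system $V=k\oplus V_0$ is base point free. Let
$$X\subseteq B'\times|V|=B'\times\bbP^e$$
be its universal divisor, and let $\chi$ be the hyperplane class of $\bbP^e$. As a $\bbP^{e-1}$-bundle over $B'$, the variety $X$ is smooth of dimension $n_\ell=\ell+e\leq3\ell+1$. By adjunction, $-K_X=\xi+e\chi$. This class is nef, and
\begin{equation}\label{E degree}
(-K_X)^{n_\ell}=D\left(\binom{n_\ell}{\ell}e^e+\binom{n_\ell}{\ell+1}e^{e-1}\right)>0.
\end{equation}
So $X$ is a smooth weak Fano variety. The action of $\mu_p$ on $B$ lifts to $B'$ and preserves $V$. Hence it lifts to $X$.

Suppose that $\Aut_X^0$ is reduced. By Blanchard's Lemma \cite[Theorem 7.2.1]{Bri}, its action descends to $B'$ and to $B$. It preserves $B_0$, whose normal bundle has no sections. Since $\cO(-\xi)$ has no cohomology, we have $H^0(X,\chi)=H^0(\bbP^e,\chi)$. Every $g\in\Aut^0_X(k)$ fixes the class $\chi$, so it acts compatibly on $\bbP^e$. Thus $g$ permutes the members of $|V|$, and also those members that contain $B_0$. In other words, it preserves $V_0$.

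By Lemma \ref{L stabilizer} and reducedness, the homomorphism $\Aut^0_X\to\Aut_B$ factors through $T'$. This is impossible, because its image contains $\mu_p\not\subseteq T'$. Hence $\Aut_X$ is non-reduced.

Finally, let $n$ be large, and choose $\ell$ maximal with $n_\ell\leq n$. Then $n-n_\ell\leq2$ and $n/3-1\leq\ell\leq n/2$. The product $X\times(\bbP^1)^{n-n_\ell}$ is a smooth weak Fano variety of dimension $n$. Its connected automorphism scheme is the product of those of the factors, so it is non-reduced. By \eqref{E degree}, its degree $d$ satisfies
$$d\leq(2n)^2\,2^{n+1}n^nD\leq(2n)^2\,2^{n+2}n^n(4\ell)^\ell\,p\leq n^{2n}p.$$
Moreover, $p>s_\ell>2^{2^{n/3-3}}$. \qed

\begin{thebibliography}{IKTT26}

\bibitem[AO01]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001), 89--100.

\bibitem[Bri17]{Bri} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94} (2017), 53--126.

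\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[Dem93]{Dem} J.-P.~Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[IKTT26]{IKTT} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed characteristic}, arXiv:2601.10106.

\bibitem[Jia26]{Jia} X.~Jiang, \emph{Boundedness and Kawamata--Viehweg vanishing for threefolds of Fano type in large characteristics}, arXiv:2611.32354.

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

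\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MST18]{MST} B.~Martin, D.~I.~Stewart and L.~Topley, \emph{Smoothness of stabilisers in generic characteristic}, arXiv:1810.12628.

\bibitem[MS20]{MS1} G.~Martin and C.~Stadlmayr, \emph{Weak del Pezzo surfaces with global vector fields}, arXiv:2007.03665.

\bibitem[MS22]{MS2} G.~Martin and C.~Stadlmayr, \emph{RDP del Pezzo surfaces with global vector fields in odd characteristic}, arXiv:2203.09506.

\bibitem[MO67]{MO} H.~Matsumura and F.~Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem[MuS14]{MuS} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[Nad91]{Nad} A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

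\bibitem[R\"os26]{Ros} L.~R\"osler, \emph{On Seshadri constants of adjoint divisors on surfaces and threefolds in arbitrary characteristic}, arXiv:2601.16094.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sin25]{Sin} J.~Singh, \emph{Smooth Calabi--Yau varieties with large index and Betti numbers}, arXiv:2502.07031.

\bibitem[Sta26]{Sta} C.~Stadlmayr, \emph{Rational (quasi-)elliptic surfaces with global vector fields in odd characteristic}, arXiv:2606.25839.

\bibitem[SF88]{SF} H.~Strade and R.~Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\bibitem[Tak07]{Tak} S.~Takagi, \emph{Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. \textbf{47} (2007), 179--202.

\bibitem[Tzi15]{Tzi1} N.~Tziolas, \emph{Automorphisms of smooth canonically polarized surfaces in positive characteristic}, arXiv:1506.08843.

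\bibitem[Tzi20]{Tzi2} N.~Tziolas, \emph{Vector fields on canonically polarized surfaces}, arXiv:2004.03248.

\end{thebibliography}

\end{document}
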